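\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Product-quotient surfaces with $p_g=0$]{Product-quotient surfaces of general type with $p_g=0$: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of product-quotient surfaces of general type with geometric genus zero: as conjectured by Bauer and Pignatelli, the 75 known families are all. In particular exactly three of these surfaces are not minimal, and the sharp upper bound for their invariant $\gamma$ is $2$.

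The main tool is an inequality for the singularities of the quotient model, obtained by pushing the Hirzebruch--Jung strings down to the minimal model. Its correction terms are controlled by Goursat's transformations of the hypergeometric equation. It allows us to exclude, without a computer, all the cases left open by the earlier computer searches.
\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on two compact Riemann surfaces $C_1,C_2$ of genera $g_1,g_2\ge2$, and diagonally on their product.

\begin{defin}
The minimal resolution $S$ of $X=(C_1\times C_2)/G$ is a {\em product-quotient surface}, and $X$ is its {\em quotient model}.
\end{defin}

These surfaces are a main source of surfaces of general type with $p_g=0$. Their classification was begun by Bauer, Catanese, Grunewald and Pignatelli. It is organized in \cite{BP16} by an integer $\gamma\ge0$, which depends only on the singularities of $X$ and satisfies $b_2(X)=2\gamma+2$. Let $N$ be the largest order of the local group of a singular point of $X$ (this order is called multiplicity in \cite{BP16}). The known results are the following.

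\begin{theo}[\cite{BC}, \cite{BCG}, \cite{BCGP}, \cite{BP12}, \cite{BP16}]\label{known}
Consider product-quotient surfaces of general type with $p_g=0$.

1) The minimal ones are those with $\gamma=0$. They form 72 families.

2) The three surfaces in Table \ref{three} are non-minimal examples.

3) A surface outside these 75 families has $\gamma\ge4$, or $\gamma=3$ and $N\ge14$, or $\gamma=2$ and $N\ge45$.
\end{theo}

\begin{table}[ht]
\caption{The non-minimal surfaces; $Y$ is the minimal model}\label{three}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\gamma$&$K_S^2$&$K_Y^2$&Sing $X$&signatures&$G$\\
\hline\hline
1&1&3&$\frac17,2\times\frac27$&$(3,3,7),(2,4,7)$&$PSL(2,7)$\\ \hline
1&0&1&$2\times\frac16,\frac23,2\times\frac12$&$(4,4,6),(2,4,6)$&order 96\\ \hline
2&$-1$&1&$5\times\frac15$&$(5,5,5),(5,5,5)$&$\ZZ_5^2$\\ \hline
\end{tabular}
\end{table}

The central problem of \cite{BP16} is to finish this classification, and it is conjectured there that no family is missing. Two things stand in the way: part 3) leaves an unbounded range of $\gamma$, and \cite{BP16} has no general method to decide whether a surface in this range is of general type. Fallucca's recent criterion \cite{Fal} locates the exceptional curves of a given surface under a numerical hypothesis, and is applied there, for $p_g=0$, to $K_S^2\ge-1$.

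We prove the conjecture.

\begin{theo}\label{main}
Let $S$ be a product-quotient surface of general type with $p_g=0$. Then $\gamma\le2$, and if $\gamma=2$ then $N\le44$.
\end{theo}

\begin{cor}\label{class}
The product-quotient surfaces of general type with $p_g=0$ are exactly those in the 75 families of Theorem \ref{known}. The only non-minimal ones are the three in Table \ref{three}.
\end{cor}

The proof of Theorem \ref{main} uses no computer. Corollary \ref{class} follows from it and Theorem \ref{known}, so it relies on the published computations behind the latter.

The key observation is a cancellation. Let $A$ be the reduced exceptional divisor of $S\to X$. Its canonical degree is about $6\gamma$, and the map to the minimal model $Y$ consists of about $2\gamma$ blow-ups. By \cite{BP12} a $(-1)$-curve meets $A$ at least three times, so one expects each blow-down to lower the canonical degree by at least $3$. Hence the image of $A$ in $Y$ has small degree, whatever $\gamma$ is. But it has about $2\gamma$ triple points, and the Hodge index theorem bounds their number.

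Components of $A$ may themselves be contracted, which gives correction terms. The precise inequality is proved in Section \ref{ineq}. The corrections come from $(-1)$-curves meeting $A$ exactly three times. In Section \ref{trip} we show that these give transformations of hypergeometric equations, of which there are very few. Sections \ref{triangle} and \ref{horiz} reduce the problem to at most seven curves lying over one point of $\PP^1\times\PP^1$. We treat this situation in Section \ref{onecell}, and the case $\gamma=2$ in Section \ref{two}.

\section{Notation}

Throughout, $S$ is a product-quotient surface of general type with $p_g=0$. Then $S$ is regular, so $C_1/G\cong C_2/G\cong\PP^1$. The two covers are given by generating vectors $(\alpha_1,\dots,\alpha_r)$ and $(\beta_1,\dots,\beta_s)$ of $G$, of signatures $(m_1,\dots,m_r)$ and $(m'_1,\dots,m'_s)$. We put $\Theta_i=(2g_i-2)/|G|$.

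The singular points of $X$ over the $i$-th branch point of the first cover form the $i$-th {\em row}, of {\em order} $m_i$. The second cover defines the {\em columns}. A {\em line} is a row or a column, and a {\em cell} is the intersection of a row and a column. The fibre of $S\to C_1/G$ belonging to row $i$ consists of the {\em central component} $Z_i\cong C_2/\gen{\alpha_i}$, of multiplicity $m_i$, and of the strings of the points of the row. These points correspond to the branch points of $C_2\to Z_i$ \cite{Ser}. Columns have central components $Z'_j$.

A point of type $\frac qn$ in the cell $(i,j)$ has {\em order} $n$. Its string $\frac nq=[b_1,\dots,b_l]$ runs from $Z_i$ to $Z'_j$, and $qq'\equiv1 \bmod n$ with $0<q'<n$. The $k$-th curve has multiplicities $m_ie_k$ and $m'_je'_k$ in the two fibres. We call $e_k,e'_k$ its {\em exponents}. They satisfy $e_{k-1}+e_{k+1}=b_ke_k$; the $e_k$ decrease from $\frac qn$ to $\frac1n$, and the $e'_k$ increase from $\frac1n$ to $\frac{q'}n$.

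The point is a {\em unit} if $q=1$, a {\em node} if $n=2$, and {\em symmetric} if $q=q'$. In lists between braces we write $n$ for the unit $\frac1n$. Besides its length $l_x$, a point $x$ has the invariants
$$\mu_x=1-\frac1n,\qquad \sigma_x=\frac{q+q'}n,\qquad \delta_x=\sigma_x+\sum(b_k-3).$$
We extend them additively to sets of points, and write $h$ for the number of points. If no set is specified, the whole basket is meant. By \cite[Section 4]{BP16},
\begin{equation}\label{basic}
\delta=6\gamma,\qquad K_S^2=8-2\gamma-l,\qquad \xi:=4+2\gamma-\mu=|G|\Theta_1\Theta_2 .
\end{equation}
By \cite[Proposition 2.8]{Pol},
$$\sum_{\text{row }i}\frac qn=-Z_i^2,\qquad \sum_{\text{column }j}\frac{q'}n=-Z_j'^2 .$$
We refer to this as {\em integrality}. It shows that $\sigma$ is at least the number of non-empty lines.

Put $k_i=2g(Z_i)-2+\mu(\text{row }i)$ and $\theta_i=\Theta_1+\frac1{m_i}$. Note that $\theta_i\in\{\frac16,\frac14\}\cup[\frac3{10},\infty)$. Hurwitz' formula gives $2g_2-2=m_ik_i$, hence
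\begin{gather}
\xi=k_im_i\Theta_1,\qquad \theta_im_ik_i=2\gamma+2+2g(Z_i)-\mu(\text{other rows}),\label{row}\\
\gamma=(r-2)g_2-\textstyle\sum g(Z_i).\label{genus}
\end{gather}

The decompositions of $1$ into three unit fractions are $\{3,3,3\}$, $\{2,4,4\}$ and $\{2,3,6\}$. Those into four are the following, with $\delta=\sum n-10$ as subscript:
\begin{equation}\label{four}
\begin{gathered}
\{2,3,7,42\}_{44},\ \{2,3,8,24\}_{27},\ \{2,3,9,18\}_{22},\ \{2,3,10,15\}_{20},\\
\{2,3,12,12\}_{19},\ \{2,4,5,20\}_{21},\ \{2,4,6,12\}_{14},\ \{2,4,8,8\}_{12},\ \{2,5,5,10\}_{12},\\
\{2,6,6,6\}_{10},\ \{3,3,4,12\}_{12},\ \{3,3,6,6\}_{8},\ \{3,4,4,6\}_{7},\ \{4,4,4,4\}_{6}.
\end{gathered}
\end{equation}
Every other set with $l\le4$ and with $\sum\frac qn,\sum\frac{q'}n\in\ZZ$ has $\delta\le10$ and orders at most $12$.

\begin{lemma}\label{cell}
For $d\ge2$ let $f_{ij}(d)=\sum\frac1{n_x}$, summed over the points of the cell $(i,j)$ with $d\mid n_x$. It is non-zero if and only if $\gen{\alpha_i}$ and $\gen{\beta_j}$ have conjugate subgroups $H$ of order $d$. In this case:
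\begin{itemize}
\item[a)] $m_im'_jf_{ij}(d)=|N_G(H)|$; in particular $f_{ij}(d')/f_{ij}(d)\in\ZZ$ if $2\le d'\mid d$;
\item[b)] the residues $q_x \bmod d$ of these points form a coset of a subgroup of $(\ZZ/d)^*$, and all residues contribute equally to $f_{ij}(d)$.
\end{itemize}
Moreover $|G|=m_im'_j\bigl(z+\sum\frac1{n_x}\bigr)$, summed over the cell, for an integer $z\ge0$.
\end{lemma}

\begin{proof}
The points of $X$ over the two branch points correspond to the double cosets $\gen{\alpha_i}g\gen{\beta_j}$. A point of order $n\ge1$ has a double coset with $m_im'_j/n$ elements. The conditions $d\mid n$ and $q\equiv u \bmod d$ say that $g\beta_j^{m'_j/d}g^{-1}=\alpha_i^{um_i/d}$. The solutions $g$, if there are any, form a coset of $C_G(H)$.
\end{proof}

\begin{lemma}\label{diag}
There is no abelian subgroup $H\subset G$ such that $C_1\cong C_2$ as $H$-curves and $C_2\to C_2/H$ is a cover of $\PP^1$ with three branch points.
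\end{lemma}

\begin{proof}
An open part of $C_2$ would be the preimage of the line $x+y=1$ under an isogeny $T\to(\mathbb C^*)^2$ with kernel $H$. The line meets a general translate of itself once. So $(p_1,p_2)\mapsto p_1/p_2$ maps $(C_2\times C_2)/H$ birationally onto $T$, and $S$ would be rational.
\end{proof}

\section{The strings on the minimal model}\label{ineq}

Let $A\subset S$ be the reduced sum of all strings. By the proof of \cite[Proposition 4.7]{BP12}, $AE\ge3$ for every rational curve $E\not\subset A$.

\begin{defin}
A {\em tripod} is a $(-1)$-curve $E$ with $AE=3$.
\end{defin}

Write the map $\epsilon\colon S\to Y$ to the minimal model as a sequence of blow-ups of points $p_k$. Let $E_k$ and $\mathcal E_k$ be the strict and total transforms of the exceptional curves, and put $d_k=A\mathcal E_k$. We write $j\to k$ if $p_j$ is proximate to $p_k$. Then $\mathcal E_k=E_k+\sum_{j\to k}\mathcal E_j$, and there are $-E_k^2-1$ such $j$. They fall into chains, one for each point of the $k$-th exceptional curve that is blown up. We call these chains the {\em branches} of $k$. In each branch only the last $E_j$ meets $E_k$.

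Let $E_k\subset A$. The {\em weight} of a branch is $\sum(d_j-1)$, increased by $1$ if its last curve lies in $A$. Let $\eta_k$ be the sum of the weights. Let $o_k$ be the number of neighbours of $E_k$ in $A$ which are not of the form $E_j$ with $j\to k$. Then
$$d_k=o_k-1+\eta_k\ \text{ if }E_k\subset A,\qquad d_k=AE_k+\sum_{j\to k}d_j\ \text{ otherwise.}$$
By descending induction every branch has weight at least $2$, and $d_k\ge o_k+1$ if $E_k\subset A$. If $E_k\not\subset A$, then $d_k\ge3$, with equality only for tripods.

Call $k$ (and $E_k$) {\em light} if $E_k\subset A$ and $\eta_k\le3$. This holds whenever $d_k\le2$. A light $k$ has a single branch; let $k'$ be its first member. If $k'$ is not the last member, then $d_{k'}\le2$. If it is the last and $E_{k'}\subset A$, then $d_{k'}\le3$ and $o_{k'}\ge1$. In both cases $k'$ is light. Otherwise $E_{k'}\not\subset A$ and $d_{k'}\le4$. By iteration, $k$ {\em leads to} a unique $j$ with $E_j\not\subset A$, and $d_j\in\{3,4\}$.

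\begin{defin}
$E_k$ is {\em cheap} if $d_k\le2$ and $k$ leads to a tripod. The {\em cost} of a component of $A$ is $d_k-1$ if it is a cheap curve $E_k$, and $2$ otherwise. The cost $c_x$ of a singular point is the sum of the costs of its curves. The point is {\em absorbed} if all its curves are cheap, and {\em free} if $c_x=0$.
\end{defin}

The curves of an absorbed point all lead to the same tripod, which we say absorbs it. Put $t=\sum(d_k-3)$, summed over the $E_k$ which are not cheap.

\begin{lemma}\label{local}\
\begin{itemize}
\item[a)] If $E_k$ is not cheap and $d_k\le2$, then $d_k=2$ and $k$ leads to a {\em partner} $j$ with $d_j=4$. The light curves leading to $j$ form a whole string $[2,\dots,2]$, which meets no $(-1)$-curve other than $E_j$. Different $k$ have different partners. Hence $t\ge0$.
\item[b)] A tripod absorbs at most two points, and their strings meet no other $(-1)$-curve. A cheap curve has self-intersection at least $-4$.
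\item[c)] If $x$ is not absorbed, then $c_x\ge l_x+1$. If $x$ is absorbed, then $c_x\ge l_x-1$. Equality requires the string to be $[2,\dots,2]$, or to be $[3,2,\dots,2]$ with a free node absorbed by the same tripod.
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose that $E_j\not\subset A$ and $d_j=4$, or that $j$ is light and $d_j\ge3$. A branch of weight at most $3$ starting with $j$ consists of $j$ alone and has weight $3$. So the next light curve to be contracted, if any, is a $(-2)$-curve $E_k$ meeting $E_j$, with $d_k=o_k+2$. If $o_k\ge1$ we repeat the argument. If $o_k=0$ the string ends, and a branch starting with $k$ would have weight at least $4$. We have shown:
\begin{itemize}
\item[(R)] the light curves contracted after such an $E_j$ form a chain of $(-2)$-curves attached to it, and only a curve that ends its string has $d_k\le2$.
\end{itemize}
A $(-1)$-curve meeting a light curve is the last member of its unique branch. This gives a).

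b) The light curves leading to a tripod $E$ form, with $E$, a connected set, and $E$ meets at most two other exceptional curves. So they belong to at most two strings. Only the last curve of a string to be contracted can have $d_k=1$. So a branch of a cheap curve has at most one member with $d_j=1$, hence at most three members.

c) If $d_k=1$, then $p_k$ is a double point of the image of $A$. The claim is read off from the embedded resolution of the curve singularity $y^2=x^n$.
\end{proof}

Thus a free point is a node, or a point $\frac13$ paired with a free node. Let $l^0_x$ be the number of curves of $x$ which are not cheap, and put
$$\Phi_x=c_x+\sigma_x,\qquad \tau_x=\sigma_x+1-l^0_x,\qquad F(\Phi,\tau)=(21-\Phi)(24-\Phi)+2\tau .$$
For $\Phi\le21$, the function $F$ decreases when $\Phi$ and $\tau$ grow by the same amount.

\begin{theo}\label{key}
For every set of singular points of $X$,
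$$\Phi+t\le21\qquad\text{and}\qquad 12\gamma+4t\le F(\Phi+t,\tau).$$
In particular $12\gamma\le F(\Phi,\tau)$. If there is a free point $\frac13$, then $\Phi+t\le20$.
\end{theo}

\begin{proof}
Take first the whole basket. Put $\kappa=K_Y^2\ge1$, $\bar A=\epsilon_*A$ and $a=21-\Phi-t$. By \eqref{basic}, $K_SA=6\gamma+l-\sigma$, and the number of blow-ups is $2\gamma+l+\kappa-8$. So the number of $E_k$ which are not cheap is
\begin{equation}\label{nu}
\nu=2\gamma+l^0+\kappa-8 .
\end{equation}
Exactly $c-2l^0$ cheap curves have $d_k=2$, and the others have $d_k=1$. Therefore
\begin{equation}\label{degree}
0\le K_Y\bar A=K_SA-\sum d_k=a-3(\kappa-1).
\end{equation}
A free point $\frac13$ gives $\bar A$ a cusp, and then $K_Y\bar A\ge1$.

We have $A(A+K_S)=-2h$, and $d(d-1)\ge6+6(d-3)$ for every integer $d$. By the Hodge index theorem,
$$a^2+a\ge\bar A(\bar A+K_Y)=\sum d_k(d_k-1)-2h\ge6\nu+6t+2(c-2l^0)-2h .$$
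With $\kappa\ge1$ and $c=21-a-t-\sigma$ this becomes $12\gamma+4t\le a(a+3)+2\tau$, as claimed.

Dropping a point $x$ from a set changes the right hand side by $\Phi_x(2a+3+\Phi_x)-2\tau_x$. Since $\tau_x\le\Phi_x+1$, this is non-negative if $\Phi_x\ge1$. Otherwise $x$ is a free point $\frac13$, and it is non-negative because $a\ge1$.
\end{proof}

Define the {\em slack} of a point as $\frac32\Phi_x-\delta_x-\frac12\tau_x=\frac32c_x-\sum(b_k-3)-\frac12(1-l^0_x)$. It is non-negative if all $b_k\le6$, provided that a free $\frac13$ is counted together with its node.

\begin{cor}\label{tests}
Assume $\gamma\ge3$.
\begin{itemize}
\item[a)] A set without absorbed points has $\Phi<18$.
\item[b)] If $\sigma\ge4$ and at most $4$ points are absorbed, then $c\le13$. If $\sigma\ge6$ and at most $6$ points are absorbed, then $c\le12$.
\item[c)] If $\gamma\ge4$, the total slack is negative.
\item[d)] If $12\gamma=F(\Phi,\tau)$, $\Phi$ is even and all cheap curves belong to nodes, then all points are units.
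\end{itemize}
\end{cor}

\begin{proof}
For a) note that $\tau\le\sigma\le\Phi/3\le7$; b) is immediate.

c) Otherwise $\Phi\ge4\gamma\ge16$ and $\tau\le3\Phi-12\gamma$. With $a=21-\Phi\le5$ we get $36\gamma\le a^2-3a+126\le136$, a contradiction.

d) Equality forces $d_k=3$ for all curves that are not cheap, and $\bar A\equiv aK_Y$. So $A+3K_S\equiv(24-\Phi)\epsilon^*K_Y+\sum(3-d_k)\mathcal E_k$ has even degree on every curve. On an end of a string of length at least $2$ its degree is $2b-5$.
\end{proof}

\section{Tripods and Goursat's transformations}\label{trip}

Until the end of Section \ref{onecell} we assume, aiming at a contradiction,
\begin{equation}\label{hyp}
\gamma\ge4,\qquad\text{or}\qquad \gamma=3\ \text{ and }\ N\ge14. \tag{$*$}
\end{equation}

\begin{lemma}
$N\ge8$.
\end{lemma}

\begin{proof}
Suppose $N\le7$, and let $T$ be the number of points $\frac17$. They have slack $-1$, and the other points of order $7$ have slack at least $\frac52$. By integrality there is at least one other such point if $T\in\{1,6\}$, and there are at least two if $2\le T\le5$. So $T\ge6$ by Corollary \ref{tests} c). But six points $\frac17$ and a seventh point of order $7$ give $F\le44$.
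\end{proof}

A tripod is {\em horizontal} if it is not a central component. If a central component is a tripod, we also call its line a tripod.

\begin{prop}\label{goursat}
Assume only $N\ge8$. Let $E$ be a horizontal tripod, mapped to either $C_i/G$, or a rational central component with three singular points, mapped to the base that it dominates. Then the signature of that base, the degree $d$ of the map, and the exponents of the three curves of $A$ met by $E$ are as in Table \ref{patterns}.
\end{prop}

\begin{table}[ht]
\caption{Numerators are ramification indices, denominators are orders of lines}\label{patterns}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
&signature&$d$&exponents&&signature&$d$&exponents\\ \hline\hline
P1&$(p,p',p'')$&1&$\frac1p,\frac1{p'},\frac1{p''}$&P6&$(2,3,m)$&6&$\frac1m,\frac1m,\frac4m$\\ \hline
P2&$(2,p,p')$&2&$\frac1p,\frac1p,\frac2{p'}$&P6$'$&$(2,3,m)$&6&$\frac2m,\frac2m,\frac2m$\\ \hline
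P3&$(2,3,m)$&3&$\frac12,\frac1m,\frac2m$&P10&$(2,3,8)$&10&$\frac13,\frac18,\frac18$\\ \hline
P3$'$&$(3,3,m)$&3&$\frac1m,\frac1m,\frac1m$&P12&$(2,3,8)$&12&$\frac18,\frac18,\frac28$\\ \hline
P4&$(2,3,m)$&4&$\frac13,\frac1m,\frac3m$&P12$'$&$(2,3,9)$&12&$\frac19,\frac19,\frac19$\\ \hline
P4$'$&$(2,4,m)$&4&$\frac1m,\frac1m,\frac2m$&&&&\\ \hline
\end{tabular}
\end{table}

These are the transformations of hypergeometric equations of \cite{Gou}, \cite{Vid}. We include the short count that gives the list.

\begin{proof}
Let $E$ be horizontal, of degrees $d,d'$. Put $D=A+\sum Z_i$ and $D'=A+\sum Z'_j$. The logarithmic ramification formula for $S\to\PP^1\times\PP^1$ gives $(K_S+D+D'-A)E=(r-2)d+(s-2)d'$. Hurwitz' formula gives $DE\ge(r-2)d+2$ and $D'E\ge(s-2)d'+2$. Since $K_SE=-1$ and $AE=3$, both are equalities. So $E$ is transversal to $D$, and $E\to C_1/G$ ramifies only over the branch points. The index is $m_i$ on $Z_i$, and $m_ie$ on a curve of exponent $e$. A central component $Z'_j$ has the same properties, with exponents $\frac1{n_x}$.

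It follows that the three exponents have sum $1-d\Theta_1<1$. Hence $E$ meets $Z_i$ in $\lfloor d/m_i\rfloor$ points, and
$$\sum\lfloor d/m_i\rfloor=(r-2)d-1,\qquad \sum(d \bmod m_i)\ge3.$$
This forces $r=3$. Let $m=m_3\ge8$ be the largest order. If $d<m$, then $d\le6$, and we find P1--P6$'$ together with $(\frac13,\frac2m,\frac2m)$ and $(\frac1m,\frac2m,\frac3m)$. The first of these does not exist, since a product of double transpositions in $\mathfrak S_4$ is not a $3$-cycle. The second does not exist, since a trivalent plane graph with two vertices has faces of sizes $2,2,2$ or $1,1,4$. If $d\ge m$, then $d\Theta_1\le1-\frac3m$ gives the signature $(2,3,m)$ with $m\le10$ and $d\le15$. This leaves the last three entries.
\end{proof}

\begin{prop}\label{hcheap}
A cheap curve leading to a horizontal tripod $E$ belongs to one of the following.
\begin{itemize}
\item[a)] A node. On each side $E$ has pattern P1, P3, P2 with $p'=4$, or P6 with $m=8$.
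\item[b)] A free point $\frac13$. Both signatures are $(2,3,m)$ and both patterns are P1.
\item[c)] A point $\frac23$. On one side the signature is $(2,3,m)$ and the exponents are $\frac23,\frac1m,\frac1m$.
\item[d)] A string $[2,\dots,2,b]$, up to reversal, with $j\ge2$ twos, $b\in\{3,4\}$ and order $m\in\{9,10,11,13,16\}$. Its cost is $2j+1$, and $j=2$ only for $m=10$. On one side the signature is $(2,3,m)$, and $E$ meets this string with exponent $\frac3m$ (P4) or $\frac4m$ (P6).
\end{itemize}
\end{prop}

\begin{proof}
Let $B_1,B_2,\dots$ be the light curves leading to $E$, in order of contraction. Then $B_1$ is a $(-2)$-curve meeting $E$. Recall that two $(-1)$-curves never meet on a surface of general type.

Suppose that $B_1$ is a node. Then a) is read off from the table. If $B_2$ exists, it is a $(-3)$-curve meeting $E$. If it were interior to its string, both its ramification indices would be $2$ and the string would be $[2,3,2]$; its ends would become intersecting $(-1)$-curves. So $B_2$ is an end, and has an exponent at least $\frac13$. This gives b), and there is no $B_3$.

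Suppose that $B_1$ is an end of a longer string. It has an exponent greater than $\frac12$, which gives c). If $B_3$ exists, it is a $(-4)$-curve ending a string of order $m$, with $d_k=3$. By (R), a further cheap curve requires this string to be $[4,2,\dots,2]$. The other exponent of $B_3$ is then greater than $\frac14$, so it is $\frac3{10}$, and we are in case d).

Suppose that $B_1$ is interior. By (R), a cheap curve requires $B_1$ to be the $j$-th curve of a string beginning with $j\ge2$ twos. The next entry is some $b\ge3$. If $n$ is the order, the exponents of $B_1$ are $j/n$ and $u/n$, where $u\ge2u_++1$ and $u_+/n$ is the corresponding exponent of the next curve. Ramification indices are at most $4$, and they exceed $2$ only in P4 and P6. So $u_+=1$, $u=b\le4$, $j\le4$ and $n=(j+1)b-j=m$.
\end{proof}

\begin{lemma}\label{vcheap}
Let row $i$ be a tripod. Then $s=3$ and $2g_2-2<m_i$. It absorbs no point of order $m_i$, and no point in a column that is a tripod. A point of order at least $3$ that it absorbs is not free.

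If it absorbs two points, of orders $u,v$, then the third point is a unit of order $uv=m_i$. The two absorbed points then cost at least $2$ together, unless $G=\ZZ_{10}$.
\end{lemma}

\begin{proof}
A cheap curve leading to $Z_i$ lies over a singular point of the image of the fibre, so it has multiplicity at least $2$. A point of order $m_i$ has a curve of multiplicity $1$. If two points are absorbed, the chain formed by their strings and $Z_i$ contracts to a smooth point. So its determinant $uv(1-\frac{q_1}u-\frac{q_2}v)$ is $1$. Finally $uv\ne6$ because $g_2\ge2$, and $uv=10$ gives $g_2=2$ and $G=\ZZ_{10}$. The rest follows from Lemma \ref{local}.
\end{proof}

\section{Rational fibres with three strings}\label{triangle}

\begin{lemma}\label{small}
If $r\ge4$, at most three rows are non-empty. If $N\le13$, then $g_1,g_2\ge4$.
\end{lemma}

\begin{proof}
If $r\ge4$, all tripods are rows. Unless $G=\ZZ_{10}$, a non-empty row costs at least $4$, and four of them give $F\le F(21,13)=26$. If $G=\ZZ_{10}$, all lines are non-empty, and $F\le F(19,15)=40<12\gamma$.

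Let $N\le13$ and $g_2\le3$. By \eqref{genus}, $r\ge4$, so some $\gen{\alpha_i}$ acts freely on $C_2$. Then $C_2$ is an \'etale double cover of a curve of genus $2$, hence hyperelliptic of genus $3$. On such a curve a row with a point of order at least $7$ has orders $7,7,7$ or $4,8,8$ or $2,12,12$. So every row has $\delta\le9$ and absorbs at most one point, and it costs at least $5$ if $\delta>0$. Since $\delta\ge24$, three rows have $\delta>0$, and $F\le F(19,7)=24$.
\end{proof}

\begin{lemma}\label{groups}
Assume only $N\ge8$. Suppose that $Z_1$ is rational and row $1$ has three points, and put $\alpha=\alpha_1$, $M=m_1$. Then $s=3$ and one of the following holds.
\begin{enumerate}
\item $G$ is cyclic.
\item $G$ is not cyclic, $|G|=2M$, $C_2$ has signature $(2,M,2v)$, and the points have orders $M,M,v$.
\item $|G|=3M$, the signature is $(3,3,M)$, and the orders are $M,M,M$.
\item $|G|=4M$, the signature is $(2,4,M)$, and the orders are $M,M,\frac M2$.
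\item The signature is $(2,3,M)$. Either $g_2\le3$ and $M\le12$, or $M\in\{12,24\}$ and the types are $\frac qM,\frac{-5q}M,\frac{4q}M$ modulo $1$.
\end{enumerate}
\end{lemma}

This is essentially the known list of automorphism groups of cyclic triangle curves \cite{KS}.

\begin{proof}
$M$ is the least common multiple of the three orders. The patterns P1, P2, P3$'$, P4$'$ give (1)--(4), and P12 gives $g_2=3$. Integrality and Lemma \ref{cell} b) exclude P10 and P12$'$.

For P3, P6$'$, P4, P6 the core of $\gen\alpha$ has order $\frac m2,\frac m2,\frac m3,\frac m4$ respectively. It commutes with all conjugates of $\beta_3$, so it is central. It fixes $3,3,4,6$ points of $C_2$, all with the same rotation, so its order divides this number. This gives (5).
\end{proof}

\begin{theo}\label{notriangle}
No central component is a rational curve with exactly three singular points. In particular, all tripods are horizontal.
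\end{theo}

The proof takes the rest of this section. We first show that {\em in cases (1)--(4) no cheap curve leads to a horizontal tripod}. Otherwise $r=3$. Neither signature is $(2,3,m)$: this is clear in (1) and (3), and in (2) and (4) the descriptions below show that $\alpha_2,\alpha_3$ have even order. So we are in case a) of Proposition \ref{hcheap}, and both signatures contain a $2$. In (2) and (4) the same descriptions show that they coincide. If both patterns are P1, the tripod gives a $G$-isomorphism $C_1\cong C_2$. Otherwise both are P2 with signature $(2,4,M)$, and the tripod meets a unit of order $M$. Then $C_1$ and $C_2$ are triangle covers for $\gen\alpha$ with the same local monodromies. Both possibilities contradict Lemma \ref{diag}.

\subsection{Case (1)}
All lines are non-empty, so $r=3$, $\sigma\ge6$, and the two factors play the same role. By Corollary \ref{tests} b) it suffices to show $c\ge13$. Now let $M=|G|$. An absorbing line has pattern P1, so it has order $M$ and one point in each cell.

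A row of three points, two of them of order $M$, has $l\ge5$. Indeed, for $l\le4$ one of the two is a unit, and integrality leaves only $M\le6$, $\{8,\frac38,2\}$ and $\{9,\frac59,3\}$, against Lemma \ref{small}.

The numbers $M/m_i$ are pairwise coprime, and so are the $M/m'_j$. The cell $(i,j)$ is empty if $\gcd(m_i,m'_j)=1$, and otherwise has $\gcd(M/m_i,M/m'_j)$ points. Hence $h\ge8$. If $h=8$, two rows and two columns have order $M$, and the remaining two lines have coprime orders. We may assume that the third row has order at least $3$. The first two rows cost at least $6$ each, and the third at least $1$.

Let $h\ge9$, let $h'$ points be absorbed, and write $c=2(h-h')+y$. An absorbing line is not made of units, so it contributes at least $1$ to $y$. This settles $h'\le3$, so let $h'\ge4$.

If no line absorbs two points, then exactly two rows and two columns absorb. So $h'=4$, and $y\ge4$ by the remark above. Now suppose that a row absorbs two points; they contribute at least $2$ to $y$. Only the column of its third point, say column $3$, can absorb. If no other row absorbs two points, then $h'=4$ and $y\ge3$. If rows $1$ and $2$ both do, their third points are units, so $\alpha_1=\alpha_2=\beta_3$ and $\alpha_3=\beta_3^{-2}\ne\beta_3$. Then either $h'=4$ and $y\ge4$, or $h'=5$ and $y\ge5$. In every case $c\ge13$.

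\subsection{Case (2)}
We have $\gen\alpha=\gen{\beta_2}$ and $\beta_1\alpha\beta_1=\alpha^\omega$. The subgroup $K=\gen{\beta_3^2}=\gen{\alpha^{1+\omega}}$ is central of order $v$. Put $u=M/v\ge2$. Then $G/K$ is dihedral of order $2u$, and $2g_2=u(v-1)$. If $v$ is even, so is $u$.

Call a row {\em inner} if $\alpha_i\in\gen\alpha$, and {\em outer} otherwise. At least two rows are outer. Put $v_i=|\gen{\alpha_i}\cap K|$; an outer row has order $2v_i$. Integrality for column $2$ gives $\operatorname{lcm}(v_2,\dots,v_r)=v$. The group $K$ fixes two points of $C_2$ over column $2$ and $u$ points over column $3$. So if $v_i>1$, an inner row has $2+uv_i/m_i$ points in these columns. An outer row with $v_i>1$ has one point in column $2$ and at least $u/2$ in column $3$.

Here and in case (4), $\sigma\ge4$ and no line absorbs two points. So at most four points are absorbed, and {\em it suffices to show $c\ge14$}.

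We shall use that {\em a row with orders $M,M,\frac M2$ costs at least $7$ if $M\ge10$ and the first two residues agree modulo $\frac M2$}. This is clear if the third point is not absorbed. If it is, it is not a unit. If the first two points are units, it has length $\frac M2-1$. If exactly one of them is a unit, the other has length $3$. If neither is, they cost at least $6$.

\smallskip
{\em The subcase $u=2$.} Here $M\ge10$ by Lemma \ref{small}. The product relation in $G/K=\ZZ_2^2$ gives another generator, say $\alpha_2$, in $\beta_2K$ or $\beta_3K$. If it has order $M$, we have two rows of cost at least $7$. So assume that there is no such generator of order $M$. Then $M/m_2$ is odd and greater than $1$, so some third row has $v_i\ge3$. Neither of these two rows is a tripod. Row $2$ has two points in a column that also meets the other two rows, so this column is not a tripod. Hence $c\ge7+4+3$.

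\smallskip
{\em The subcase $v=2$.} Here $M=4g_2\ge16$. If row $1$ contains the unit $\frac1M$, its other point of order $M$ has length $M/4$. If both points of order $M$ have length $2$, their four entries have sum $M\le\frac23(M+10)$, so $M=20$. Thus row $1$ costs at least $7$, unless it is $\{\frac3{20},\frac7{20},2\}$, which costs at least $6$. For $M=20$ the other possible rows cost at least $8$.

Another row has $v_i=2$. Unless it is inner of order $M$, it has at least four points lying on no tripod, and we are done. So we are left with exactly two non-empty rows, both $\{\frac3{20},\frac7{20},2\}$. Then $\gamma=3$, whereas \eqref{genus} gives $\gamma\ge g_2-1=4$.

\smallskip
{\em The subcase $u,v\ge3$.} Now $2g_2-2\ge\max(2v,\frac M2)$, so a tripod row is inner of order $M$. Since $\omega\not\equiv1$, the two points of order $M$ in row $1$ are not both units.

Let $r=3$. Then $g_1\ge g_2$, so columns $1$ and $3$ are not tripods. At least three points lie outside row $1$ and column $2$. This is clear for $u\ge5$. For $u=3$ each outer row has two such points. For $u=4$ one outer generator fixes two points over column $3$; its row has three such points if $v_i>1$, and otherwise each outer row has two. If $v_2,v_3>1$, column $2$ has four points and $c\ge8+6$. Otherwise Lemma \ref{diag} shows that neither point of order $M$ is a unit. These two points cost at least $6$, and the points of order $v$ in row $1$ and in column $2$ at least $1$ each. So $c\ge6+2+6$.

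Let $r\ge4$ and $v$ be odd. All outer rows are non-empty: for $u$ odd every outer element fixes a point over column $3$, and for $u$ even $g_2$ is even. By Lemma \ref{small} the inner rows other than row $1$ are empty, so an outer row has $v_i>1$. Hence $c\ge5+6+4$.

Let $r\ge4$ and $v$ be even. An inner row of order $M$ costs at least $7$. Indeed its third point costs at least $2$ unless it is $\frac14$, and a row $\{b^2-1,\frac b{b^2-1},4\}$ violates integrality. Any other row with $v_i>1$ costs at least $8$, unless it consists of three units. In that case $v_i\le3<v$, so there is one more row with $v_i>1$. Again $c\ge14$.

\subsection{Case (3)}
By Lemma \ref{cell}, $\gen\alpha$ is normal and the three residues form a coset of a group of order $3$. So row $1$ has at most one unit, and $\Phi\ge10$ for this row. Elements outside $\gen\alpha$ have order $3$, and no point is absorbed.

Another row is non-empty. This is clear if another $\alpha_i$ lies in $\gen\alpha$. Otherwise note that the subgroups of order $3$ outside $\gen\alpha$ form one or three conjugacy classes. In the second case $G^{ab}=\ZZ_3^2$, so each generating vector meets two of the classes. The new row has $\Phi\ge8$, contradicting Corollary \ref{tests} a).

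\subsection{Case (4)}
Here $M\ge10$, $g_2=\frac M2-1$, and $G/\gen{\alpha^2}$ is dihedral of order $8$, with $\alpha$ a reflection and $\beta_2$ a rotation. Let $\beta_2$ act on $\gen{\alpha^2}$ by $\lambda$, and $\beta_2^2$ on $\gen\alpha$ by $\omega\in\{1,1+\frac M2\}$. The residues of row $1$ are $q,\omega q,\lambda q$, so $1+\omega+2\lambda\equiv0 \bmod M$. Thus $\omega=1$ unless $8\mid M$. Row $1$ costs at least $7$ and has $\sum\frac{q'}n\in\ZZ$.

Suppose that some $\alpha_i$ maps to an element of order $4$, as always happens if $r=3$. Since $(\beta_2\alpha^{2j})^2=\beta_2^2\alpha^{j(1-\omega)}$, the element $\alpha_i^2$ is conjugate to the involution $\beta_2^2$. This commutes with $\alpha^2$, so it has at least $M/2$ fixed points on $C_2$, and $M$ if $\omega=1$. So row $i$ has at least four points lying on no tripod, and $c\ge15$.

Otherwise $r\ge4$. Another generator, say $\alpha_2$, is conjugate to an odd power of $\alpha$, and two more map to reflections of the other class. If $m_2=M$, then $c\ge14$. If $m_2=2$, then $g_2$ is even and four rows are non-empty, which is impossible. In the remaining case row $2$ is not a tripod, and $c\ge14$ unless it is $\{4,4,2\}$ and all further rows are empty. But then $F\le F(17,5)=38$, so $\gamma=3$ and $M\ge14$, whereas \eqref{genus} gives $\gamma\ge\frac34(g_2-1)>3$.

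\subsection{Case (5)}
By Lemma \ref{small}, $M\in\{12,24\}$. If $M=12$, every point $\frac1{12}$ lies in a row $\{12,\frac7{12},3\}$, which has non-negative slack. This contradicts Corollary \ref{tests} c).

Let $M=24$. Row $1$ is $\{24,\frac{19}{24},6\}$ with $\Phi\ge14$ and $\delta=20$, or $\{\frac7{24},\frac{13}{24},6\}$ with $\Phi\ge12$ and $\delta=8$; the other choices of $q$ give $\Phi\ge21$ with $\tau\le5$. No point $\frac13$ is free. Indeed, this would give $C_1\cong C_2$, hence the first row, and the centre of order $6$ would produce six free pairs, so that $\Phi\ge24$. Some other row has $\delta\notin3\ZZ$. It contains three points of order $3$, or a point of order at least $6$, and so it contains a set with $\Phi\ge7$ and $\tau\le\Phi$. Then $F\le F(19,9)=28$.

This concludes the proof of Theorem \ref{notriangle}.

\section{Reduction to a single cell}\label{horiz}

\begin{lemma}\label{sigma}
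Let $\MM$ be a set of singular points without cheap curves, containing a point of order $N$. Suppose that $\sum\frac qn$ and $\sum\frac{q'}n$ are integers and $\delta(\MM)=6\gamma$. Then both sums are $1$, and $5\le l(\MM)\le7$.
\end{lemma}

\begin{proof}
By \eqref{four}, $l\ge5$, and clearly $h\ge3$. By Theorem \ref{key}, $l\le7$, and $l\le6$ if $\sigma\ge3$.

If $\sigma=3$, the two sums differ by $1$. Now $|q-q'|/n<1$, and it is less than $\frac12$ for length $2$. So the lengths are $2,2,2$ or $3,2,1$. A sum equal to $2$ then needs three points $\frac23$, which are symmetric.

Let $\sigma\ge4$. If there are two nodes, removing them contradicts \eqref{four}. Any other point has $\sigma_x\le\frac23l_x$, and a point of order at least $8$ has $\sigma_x<\frac23l_x-\frac13$. So $\sigma<4$.
\end{proof}

\begin{lemma}\label{eight}
If one signature is $(2,3,8)$ or $(2,4,8)$, the basket is not $\{4,4,8,8,8,8\}$, nor this set together with two free nodes.
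\end{lemma}

\begin{proof}
We would have $\gamma=4$, and $\nu\ge7$ by \eqref{nu}. There are no partners. Theorem \ref{key} gives $t\le1$ without nodes and $t=0$ with nodes. So no $(-8)$-curve is contracted. A $(-4)$-curve is contracted only if it meets one tripod through a node and one other tripod. If it is not contracted, it meets at most two tripods, since $K_Y$ is nef.

By Table \ref{patterns}, each tripod not meeting a node meets a $(-4)$-curve. So these tripods and the contracted $(-4)$-curves are at most four in number. At most two further $E_k$ are not cheap: one with $d_k=4$, or two tripods through nodes. Hence $\nu\le6$.
\end{proof}

\begin{prop}\label{reduce}
Suppose that some curve is cheap. Then, possibly after exchanging the factors, there is an $m\ge9$ with the following properties.
\begin{itemize}
\item[a)] The row of order $m$ is a single cell $\MM$, which satisfies the hypotheses of Lemma \ref{sigma}. It contains $\frac1m$, or $m$ is odd and it contains $\frac2m$ or its reverse.
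\item[b)] The set $\OO$ of the other points is non-empty. It consists of an even number of nodes and at most one pair $\frac13,\frac23$.
\item[c)] Either each signature is $(2,3,m)$ or $(2,4,m)$, and they are equal if $m$ is even; or they are $(2,3,m)$ and $(2,6,m)$, and $\frac23\in\OO$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{notriangle} all cheap curves are as in Proposition \ref{hcheap}. Let $E$ be a tripod to which one of them leads.

\smallskip
{\em Step 1: the signatures.} Suppose that a signature has two entries at least $5$. On that side $E$ has pattern P1, or P2 with $p'=6$ in case c), or P2 with $p'=10$ in case d). Suppose that no point $\frac23$ is absorbed in a line of order $6$. Then the two lines contain no absorbed point, and they contain points of orders at least $5$ and at least $8$. So they cost at least $6+8$ and have $\sigma\ge3$, against $F(17,3)=34$. Thus the only possible signature of this kind is $(2,6,m)$, opposite to $(2,3,m)$.

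Next we exclude case d). By Table \ref{patterns}, the cell of that string also contains the unit $\frac1m$. So the residues modulo $m$ form a group, and the reversed string occurs too. For $j\ge3$ these three points have $\Phi\ge18$. For $m=10$ the group contains $9$, and $\frac9{10}$ costs $18$. Both contradict Corollary \ref{tests} a).

Now compare the orders of the three points met by $E$ on the two sides. Both signatures have the same largest entry $m$. We may take the first to be $(2,3,m)$ or $(2,4,m)$, and the second is one of these or $(2,6,m)$. For $m\ge9$ the tripod meets a point $\frac1m$, unless a curve has exponents $\frac1m$ and $\frac2m$; this forces $m$ to be odd. The latter always happens if the signatures are $(2,3,m)$ and $(2,4,m)$.

Only points $\frac12,\frac13,\frac23$ have cheap curves. For sets of points of order at most $4$, with each free $\frac13$ accompanied by its node, we have
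\begin{equation}\label{fill}
\delta\le\tfrac35\Phi,\qquad \tau\le\tfrac{11}5\Phi .
\end{equation}

\smallskip
{\em Step 2: $m\ne8$.} A point $\frac18$ has slack $-2$, and the other points of order $8$ have slack greater than $6$. By Lemma \ref{cell} b) and Corollary \ref{tests} c), all points of order $8$ are units. Their number is even, and at least $4$ by \eqref{fill}. Six of them and a further point of order $4$ or $8$ give $F<48$, so there are four. As $\delta$ is even, there are at least two points of order $4$, and by Corollary \ref{tests} a) they are exactly two units. So far $(\Phi,\tau)=(14,2)$. By \eqref{fill}, further points with $\Phi\ge4$ would give $F<48$. So the rest consists of two free nodes, contradicting Lemma \ref{eight}.

\smallskip
{\em Step 3: the row $\MM$ of order $m$ has no cheap curves.} The only exception would be an absorbed $\frac23$, with both signatures $(2,3,12)$. We can exchange the factors, unless the column of order $12$ also contains an absorbed $\frac23$. In that case let $W=12f(3)$, computed in the cell of the two lines of order $12$. By Lemma \ref{cell} a) the three other cells contain $W$, $W$ and $4W$ points of order $3$. If $W\ge2$, then $\Phi>21$. If $W=1$, only one point has order greater than $4$, and \eqref{fill} gives $\delta<24$.

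Let $\OO$ be the union of the other two rows. Its points are symmetric, so $\MM$ has $\sum\frac{q'}n\in\ZZ$. The integer $\delta(\OO)$ is even if the first signature is $(2,3,m)$, and a multiple of $3$ if it is $(2,4,m)$.

\smallskip
{\em Step 4: $l(\MM)\ge5$.} Otherwise $\Phi(\MM)=10$, so $\Phi(\OO)\le11$ and $\delta(\OO)\le6$. For $m\le13$, the list \eqref{four} leaves only $\delta(\MM)=19$ and $\delta(\OO)=5$, which is impossible. For $m\ge14$ we have four units, so $k=2g(Z)+1$ for this row, and $m\in\{42,24,20,18\}$.

If $m=42$, then $\delta(\OO)\in\{-2,4\}$, so $\Phi(\OO)\ge7$ and $F<84\le12\gamma$.

If $m\in\{20,24\}$, then $\OO\supset\{4,4,2\}$ and $F\le F(16,5)=50$. Hence $\gamma=4$, $m=20$, and there are no further points. Now \eqref{row} reads $7=4k$.

If $m=18$, then $\delta(\OO)=2$ and \eqref{row} reads $9-\mu(\OO)=2k$. With $\Phi(\OO)\le11$ this gives $\OO=\{3,3,3,2,2\}$ and $\xi=6$. Both signatures are $(2,3,18)$, so $|G|=486$ and all involutions are conjugate. Lemma \ref{cell} a) then gives at least nine nodes in $\OO$, a contradiction.

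\smallskip
{\em Step 5: proof of b).} Now $\MM$ contributes at best $(\Phi,\tau)=(12,2)$. Points of order $4$ in $\OO$ would give $F\le F(18,5)=28$. Suppose that $\OO$ has at least three points of order $3$, and that $y$ of them are free. If $y=0$, then $F\le F(19,9)=28$. If $y=1$, there are two nodes, and $F\le F(\frac{58}3,\frac{37}3)<36$. If $y\ge4$, then $\Phi\ge21$, contradicting Theorem \ref{key}.

Let $y\in\{2,3\}$. The tripods with both patterns P1 correspond to the $G$-isomorphisms $C_1\to C_2$, so $y=|Z(G)|$. The centre acts freely on the cell of the two lines of order $2$, and on the cell of the two lines of order $3$. By Lemma \ref{cell} a), if the row of order $p\in\{2,3\}$ has a point outside that cell, the cell has at least $m/p$ points. So for $y=2$ there are at least four points of order $3$, and $F\le F(20,14)=32$. For $y=3$ there are at least six nodes. Then $\Phi=20$, all six nodes are free, and $F\le F(20,19)=42$. So $\gamma=3$, and $\kappa=1$ by \eqref{degree}. Now \eqref{nu} gives $\nu=4$, but there are six tripods.

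This proves b), so $\delta(\OO)=0$ and Lemma \ref{sigma} applies to $\MM$.

\smallskip
{\em Step 6: $\MM$ is a single cell.} Otherwise the points of $\MM$ outside the column of order $m$ have a non-integral sum $\sum\frac{q'}n$. Let $p\in\{2,3\}$ divide its denominator. By integrality the subgroup of order $p$ of the cyclic group of order $m$ occurs both in another row $i$ and in another column $j$. By Lemma \ref{cell} a), row $i$ has at least $1+m/m'_j>2$ points of order $p$, one of them in the column of order $m$. By b), $p=2$. So there are at least four nodes, and one of them is not free. Then $F\le F(18,9)=36$, so $\gamma=3$, $m\ge14$, and $\OO$ consists of these four nodes. By Step 1, $m'_j\le4$, and $1+m/m'_j>4$ gives a contradiction.
\end{proof}

\section{The single cell}\label{onecell}

Two cases remain. In {\em case I} no curve is cheap, and by Lemma \ref{sigma} the basket is a single cell $\MM$. {\em Case II} is that of Proposition \ref{reduce}.

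From now on $h$, $l$ and $f$ refer to $\MM$. Let $m,m'$ be the orders of its row and column, $Z,Z'$ their central components, and $k,k'$ the numbers in \eqref{row}. Let $M$ be the least common multiple of the orders in $\MM$. A point has {\em weight} $w_x=M/n_x$, and is a {\em top} point if $w_x=1$. Put $R=\sum w_x$ and $\rho=R/M$. By Lemma \ref{cell},
\begin{equation}\label{z}
k=(z+\rho)\,m'\Theta_2,\qquad \xi=(z+\rho)\,m\Theta_1\,m'\Theta_2,\qquad (z+\rho)/f(d)\in\ZZ
\end{equation}
whenever $f(d)\neq0$. In case I also $kk'=\xi(z+\rho)$.

Theorem \ref{key} applies with $(\Phi,\tau)=(2l+2,\,2+h-l)$ in case I, and with $(2l+4,\,6+h-l)$ in case II. With Corollary \ref{tests} d) it gives:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
&$l=5$&$l=6$&$l=7$\\ \hline\hline
I&$\gamma\le9$&$\gamma\le5$, or $\gamma=6$ and $h=6$&$\gamma=3$ and $h\ge4$\\ \hline
II&$\gamma\le6$&$\gamma=3$, or $\gamma=4$, $h\ge5$ and $\OO=\{2,2\}$&impossible\\ \hline
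\end{tabular}
\end{center}

\begin{lemma}\label{nonrat}
If $h=6$, then $g(Z)\ge1$, and in case I also $g(Z')\ge1$. In general we may assume $g(Z)\ge1$, with two exceptions: $h=4$, $l=5$, $\gamma\le6$; and case II with $h=4$, $l=6$ and a top unit.
\end{lemma}

\begin{proof}
For $h=3$ this is Theorem \ref{notriangle}. A rational $Z$ is a $(-1)$-curve with $d_k=h$. It adds $h-3$ to $t$, unless $h=4$ and it is a partner. For $h=6$ this contradicts Theorem \ref{key}.

In case I we may exchange the factors, so suppose that $Z$ and $Z'$ are both rational. Neither is a partner, so $t\ge2(h-3)$. Theorem \ref{key} leaves only $h=4$, $l=5$, $\gamma\le5$.

In case II let $Z$ be rational. For $h=5$, Theorem \ref{key} leaves five units with $\gamma=3$, so $\sum n=31$ and $N\ge14$. The other four orders have sum at most $17$, so their reciprocals have sum at least $\frac{16}{17}$. Thus $N\ge17$, and the same estimate makes that sum greater than $1$. For $h=4$ and $l=6$, Theorem \ref{key} gives $t=0$, so $\MM$ contains a string $[2,\dots,2]$. But without a top unit, $\MM$ consists of two asymmetric points and two units of odd order.
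\end{proof}

If $g=g(Z)\ge1$, then \eqref{row} and $M\ge6$ give
\begin{equation}\label{hur}
hM-R\le12\gamma+24 .
\end{equation}
In case I we have more precisely
\begin{equation}\label{exact}
\frac{2\gamma+2+2g}{(2g-2+h)M-R}=\frac{\theta m}M\in\Bigl\{\frac16,\frac14\Bigr\}\cup\Bigl[\frac3{10},\infty\Bigr).
\end{equation}

\begin{lemma}
$l\ne7$.
\end{lemma}

\begin{proof}
Here $\gamma=3$, $M\ge14$ and $h\ge4$, so the quotient in \eqref{exact} must be $\frac16$. This leaves $M=14$ with $R\in\{10,12\}$, or $h=4$ with $(M,R)=(16,4),(17,8),(18,12),(19,16)$. For $M$ prime, $R=h$. In general $M-R=\sum(q-1)w=\sum(q'-1)w$.

For $M=14$, the only non-units contributing at most $4$ to both sums contribute $(2,4)$ and $(4,2)$. For $M=18$ the sums equal $6$ only if $\frac23$ is the single non-unit, and then $l=5$. For $M=16$ all four points are top and one is a unit. By Lemma \ref{cell} b) the residues are $1,1,7,7$, and $l=10$.
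\end{proof}

\begin{lemma}\label{top}
There is a top point. The number $T$ of top points divides the total weight of the points of any given order.
\end{lemma}

\begin{proof}
Suppose that several orders are maximal for divisibility, and let $d$ be the largest number dividing two of them. The integers $n_x/d>1$ split into at least two groups, with different groups coprime. If $d=1$, each group has an integral sum $\sum\frac qn$, which is impossible. So $d>1$, and Lemma \ref{cell} a) shows that $df(d)$ is an integer. Hence the reciprocals in each group have an integral sum. As $h\le6$, one group is $3,3,3$ and the other is $2,2$ or $2,4,4$.

If all points are units, this gives $\{4,4,6,6,6\}$, $\{4,8,8,6,6,6\}$, $\{3,6,6,9,9,9\}$ or $\{2,8,8,12,12,12\}$, and $6\nmid\delta$. Otherwise the orders are $2d,2d,3d,3d,3d$ and one string is $[b,b]$. Then $\frac1{b+1}=1-\frac2d$, so $d=3$ and $b=2$; but no point has order $3$.

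The second claim follows from Lemma \ref{cell} a) by descending induction on the order.
\end{proof}

\begin{lemma}
$h\ne3$.
\end{lemma}

\begin{proof}
The weights are $1\le w\le u$, with $w,u$ coprime by integrality. If $w>1$, Lemma \ref{cell} b) makes the other residues congruent to the top one. Then $M\mid1+w+u$, so $M=6$.

If $u=1$, the residues form a coset of a group of order $3$. If one point is a unit, the others are $[b,b']$ and $[b',b]$ with $1+b+b'=bb'-1$, so $M=7$. Otherwise all lengths are $2$. The six entries have sum $2M\le\frac32(M+5)$, so $\delta=2M-16\le14$.

Let $w=1<u$ and $v=M/u$. Then $u$ is even by Lemma \ref{top}, and the top residues $q_1,q_2$ agree modulo $v$ by Lemma \ref{cell} b).

Suppose $q_1=1$. If the third point is a unit, then $\frac{q_2}M$ is symmetric, of length at most $4$, and $\frac{q_2+1}M=1-\frac1v$. For the strings $[b,b]$, $[b,b',b]$, $[b,b',b',b]$ the left side is
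$$\frac1{b-1},\qquad\frac{b'}{bb'-2},\qquad\frac{b'-1}{bb'-b-1}.$$
With $M$ even this leaves $[3,3]$, $[2,3,2]$, $[2,4,2]$, $[3,2,3]$, $[3,2,2,3]$, and $\delta\le12$. If the third point is not a unit, then $u=2$ by Lemma \ref{cell} b). We get $\{2v,2v,\frac{v-1}v\}$ with $v\le5$, or $\{16,\frac9{16},\frac38\}$, and $\delta\le15$.

So there is no top unit. A non-unit of even order $M$ and length at most $3$ has $\sum(b_k-3)\le\frac{M-8}3$. Hence $18\le\delta\le\frac23M+v-\frac{19}3$, and \eqref{hur} gives $\frac53M\le u+2v+\frac{40}3$. The only solution is $M=22$, $v=11$. It requires the third point to be a unit, and then $q_1=q_2=10$, which is not prime to $22$.
\end{proof}

\begin{lemma}
Not all points of $\MM$ are units.
\end{lemma}

\begin{proof}
Otherwise the weights are divisors of $M$ with sum $M$, and $\rho=1$.

{\em Let $h=5$.} Then $\sum n=6\gamma+13\le67$, and \eqref{hur} says $\sum n>2M$. So $M\le33$ and $\sum\frac1w>2$. We list the possible weights by means of Lemma \ref{top}, with $\sum n$ as subscript. For $T\ge3$ they are
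$$(1,1,1,1,1)_{25},\ (1,1,1,1,4)_{34},\ (1,1,1,3,3)_{33},\ (1,1,1,3,6)_{42},\ (1,1,1,6,9)_{59}.$$
For $T=2$ we have $(1,1,3,3,4)_{35}$, or the three other weights are even. In the latter case $\MM$ comes from \eqref{four} by halving the smallest fraction, and $\sum n\in\{28,36,38,46,52,58,60,65\}$. For $T=1$ the second smallest weight is $2$ or $3$ and the third is at most $5$. We find
\begin{gather*}
(1,2,2,3,4)_{31},\ (1,2,2,2,7)_{37},\ (1,2,2,5,10)_{46},\ (1,2,2,10,15)_{65},\ (1,2,3,3,3)_{30},\\
(1,2,3,3,9)_{41},\ (1,2,3,6,6)_{39},\ (1,2,3,6,12)_{50},\ (1,3,3,3,5)_{33}.
\end{gather*}
Only $\{2,7,7,7,14\}$, with $\gamma=4$, satisfies \eqref{hyp}. Here $f(2)=\frac47$, so $4\mid z+1$. Each of $m\Theta_1$, $m'\Theta_2$ is $\frac43$ or at least $\frac52$. Since $\xi\le8$, \eqref{z} gives $\xi=\frac{64}9$. But $6\xi\in\ZZ$.

{\em Let $h=6$.} Then $36\le\sum n=6\gamma+16\le52$, and $k$ is odd and at least $5$. In case I the same holds for $k'$, and $\xi\in\{7,9,11\}$ divides $kk'$. So we may assume $k\ge\xi$, and even $\xi\mid k$ if $\xi\ne9$. Then $m\Theta_1\le1$ and $m\le12$. In case II, $\gamma=4$ and $\xi=6$, and \eqref{hur} gives $M\le14$. The solutions with $M\le14$ are
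$$\{4,4,8,8,8,8\},\quad \{5,5,5,5,10,10\},\quad \{2,10,10,10,10,10\},\quad \{4,6,6,6,6,12\}.$$
The first is excluded by Lemma \ref{eight}.

Let $M=10$. In case I, $1/(m\Theta_1)$ is an integer, whereas $m\Theta_1=\frac23$. In case II, $6=(z+1)(m\Theta_1)^2$ with $m\Theta_1\in\{\frac23,\frac32\}$, which is impossible.

Let $M=12$. Then $f(3)=\frac34$, so $3\mid z+1$. Each of $m\Theta_1$, $m'\Theta_2$ is $1$, $2$ or at least $\frac{13}5$. So \eqref{z} excludes $\xi=7$. In case II it gives $m\Theta_1=1$ and $k=6$, which is even.
\end{proof}

It remains to treat $h\in\{4,5\}$ with one or two non-units.

\begin{lemma}\label{last}
$\MM$ is one of the following, and only the first can occur in case II:
$$\{\tfrac23,6,9,18\},\quad \{\tfrac{11}{20},20,5,5\},\quad \{\tfrac7{24},24,3,3\},\quad \{\tfrac27,\tfrac47,14,14\},\quad \{\tfrac34,8,16,16\}.$$
\end{lemma}

\begin{proof}
{\em One non-unit $\frac qn$.} It is symmetric. Let $d\mid n$ with $q\not\equiv1\bmod d$. By Lemma \ref{cell} b), the units of order divisible by $d$ have sum $0$ or $\frac1n$. If $d$ is the full power of a prime in $n$, the sum is not $0$, by integrality. So $\frac qn$ is not the only top point, and there is a top unit. Hence the set $\UU$ of units of order divisible by $n$ has sum $\frac1n$. Every other unit $x$ has $q\equiv1\bmod\gcd(n,n_x)$. If $\UU=\{n\}$, then $M=n$, so the other orders divide $\gcd(n,q-1)$. In the lists below the subscript is $\delta$.

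Let the string be $[b,b]$. Then $n=b^2-1$, $\gcd(n,q-1)=b-1$, and the units outside $\UU$ have sum $1-\frac1{b-1}$. For $h=4$ we get
\begin{gather*}
\{\tfrac4{15},15,3,3\}_{16},\ \{\tfrac5{24},24,2,4\}_{27},\ \{\tfrac7{48},48,2,3\}_{54},\ \{\tfrac38,16,16,2\}_{27},\\
\{\tfrac23,9,9,9\}_{18},\ \{\tfrac23,6,12,12\}_{21},\ \{\tfrac23,6,9,18\}_{24}.
\end{gather*}
The third violates \eqref{hur} and the fifth violates \eqref{hyp}, so only the last remains. For $h=5$ the bound $\delta\le30$ leaves $\{\frac5{24},24,4,4,4\}$, which violates \eqref{hur}.

Let the string be $[b,b',b]$, so that $h=4$ and $\delta\le30$. Then $n=b(bb'-2)$, $\gcd(n,q-1)=bb'-2$, and the units outside $\UU$ have sum $1-\frac{b'}{bb'-2}$. We get
\begin{gather*}
\{\tfrac7{12},12,6,6\}_{16},\ \{\tfrac9{16},16,4,8\}_{21},\ \{\tfrac{11}{20},20,5,5\}_{24},\ \{\tfrac{13}{24},24,4,6\}_{29},\\
\{\tfrac5{12},12,4,4\}_{12},\ \{\tfrac7{24},24,3,3\}_{24},\ \{\tfrac7{24},24,2,6\}_{26},\\
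\{\tfrac58,16,16,4\}_{27},\ \{\tfrac34,12,12,12\}_{26},\ \{\tfrac34,8,16,16\}_{30}.
\end{gather*}

{\em Two non-units.} Then $h=4$, both have length $2$, and the six entries have sum $6\gamma+16\le46$.

Suppose that there is a top unit, so $M\le36$. If the two points are asymmetric, Lemma \ref{cell} b) shows that they have the same order, and that their residues form with $1$ a group of order $3$. So they are $[b^2,b]$ and $[b,b^2]$, of order $b^3-1$. The bound gives $b=2$, and we get $\{\frac27,\frac47,14,14\}$. If they are symmetric, their orders lie in $\{3,8,15,24,35\}$ and divide $M$. For equal orders Lemma \ref{cell} b) gives $\{\frac38,\frac38,8,8\}_{12}$. For different orders the only solutions are $\{\frac23,\frac4{15},30,30\}$ and $\{\frac23,\frac5{24},24,12\}$, with $\delta>30$.

Suppose that there is no top unit. Let $\Sigma_x$ be the sum of the entries of $x$. A non-unit has $\Sigma_x\le\frac{n+5}2$, and $\Sigma_x\le\frac{n+10}3$ if $n$ is even. For $M\le13$ this gives $\sum\Sigma_x\le30$, so $M\ge14$. Put $\varepsilon_x=M-w_x-2\Sigma_x$. Then \eqref{hur} says $\sum\varepsilon_x\le-8$. A unit has $\varepsilon_x=-2$ if its weight is $2$, and $\varepsilon_x\ge\frac M3-3$ otherwise. A non-unit has $\varepsilon_x\ge0$ if it is not top. If it is top, $\varepsilon_x\ge-6$, and $\varepsilon_x\ge-3$ for $M$ even.

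So for $M$ even both non-units are top and both units have weight $2$. Then $\sigma=2$ gives $2(M-4)\le\frac23(M+10)$, which is false. For $M$ odd we must have $M=15$, two strings with entries $2,8$, and two units $\frac15$. Then $\sigma\ne2$.

The four sets with $l=6$ in the statement have $\gamma\ge4$ and $h=4$, so they do not occur in case II.
\end{proof}

\begin{prop}\label{end}
None of the sets in Lemma \ref{last} occurs. Hence \eqref{hyp} is impossible.
\end{prop}

\begin{proof}
For $\{\frac23,6,9,18\}$ we have $\rho=f(3)=\frac23$, so $z$ is even. Also $\xi\le\frac{26}3$ and $m\Theta_1,m'\Theta_2\ge2$. By \eqref{z}, $z=0$ and $m'\Theta_2=3g(Z)+2$. In case I also $m\Theta_1=3g(Z')+2$, and the product of these numbers would be $13$. In case II, Proposition \ref{reduce} c) gives $m\Theta_1=2$ and $m'\Theta_2\in\{2,5\}$. In the first case $\mu(\OO)=6$, so there are twelve nodes and $\Phi>21$. In the second case $\mu(\OO)=2$; but $\frac23\in\OO$, so $\mu(\OO)$ is not an integer.

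The next three sets have $\gamma=4$ and $(M,R)=(20,10),(24,18),(14,6)$. For none of them has \eqref{exact} a solution with $g\ge1$.

For $\{\frac34,8,16,16\}$ we have $\gamma=5$, $\rho=\frac12$ and $\xi=\frac{21}2$. By \eqref{exact}, a central component that is not rational is elliptic, and its signature is $(2,4,16)$. If both were elliptic, $kk'=\xi(z+\rho)$ would give $z=\frac23$. So $Z$ is elliptic and $Z'$ is a $(-1)$-curve. Theorem \ref{key} gives $t=0$, so $Z'$ is a partner, and it is contracted together with the string $[2,2,2]$. By \eqref{nu} there are at least five further $E_k$, all with $d_k=3$. The three remaining components of $A$ would have larger $d_k$, so these $E_k$ are tripods. They have pattern P4$'$ on the first side, so they meet the $(-8)$-curve $B$. So does $Z'$, which lies in four of the $\mathcal E_k$. Hence $K_Y\,\epsilon(B)\le6-4-5<0$, which is absurd.
\end{proof}

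\section{The case $\gamma=2$ and the end of the proof}\label{two}

\begin{prop}\label{gammatwo}
If $\gamma=2$, then $N\le44$.
\end{prop}

\begin{proof}
Let row $1$ contain a point of order at least $45$. By \eqref{row}, $m_1k_1\le36+12g(Z_1)$. The row has $\mu\ge2-\frac2{45}$ by integrality. So $Z_1$ is rational and $k_1\le\frac45$, and integrality leaves exactly three points in the row.

Wiman's bound $m_1\le4g_2+2$ \cite{Wim} gives $2g_2-2\ge20$. Hence $\theta_1\le\frac3{10}$ by \eqref{row}, and the first signature is $(2,p,m_1)$ with $p\le5$. The same holds for the second. In Lemma \ref{groups} this excludes cases (1) and (3). Case (4) has $k_1=1-\frac4M>\frac45$, and case (5) has $M\le24$.

So we are in case (2) with $v=2$, and by symmetry both signatures are $(2,4,M)$. The square of the generator of order $4$ is the central involution, which has $\frac M2+2$ fixed points on $C_2$. Its row has at least $\frac M4+1$ points. Then $\mu>8$, and $\xi=8-\mu$ is negative, a contradiction.
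\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{class}]
Propositions \ref{end} and \ref{gammatwo} exclude the three possibilities in Theorem \ref{known}, 3). This proves Corollary \ref{class}. Theorem \ref{main} follows: the only case of it not covered by these two propositions is $\gamma=3$, $N\le13$, and for this case we quote Theorem \ref{known}. Apart from this quotation, no machine computation enters the argument.
\end{proof}

\begin{thebibliography}{BCGP}

\bibitem[BC]{BC} I. Bauer, F. Catanese, {\em Some new surfaces with $p_g=q=0$}, The Fano Conference, Univ. Torino (2004), 123--142.

\bibitem[BCG]{BCG} I. Bauer, F. Catanese, F. Grunewald, {\em The classification of surfaces with $p_g=q=0$ isogenous to a product of curves}, Pure Appl. Math. Q. 4 (2008), 547--586.

\bibitem[BCGP]{BCGP} I. Bauer, F. Catanese, F. Grunewald, R. Pignatelli, {\em Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. 134 (2012), 993--1049.

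\bibitem[BP12]{BP12} I. Bauer, R. Pignatelli, {\em The classification of minimal product-quotient surfaces with $p_g=0$}, Math. Comp. 81 (2012), 2389--2418.

\bibitem[BP16]{BP16} I. Bauer, R. Pignatelli, {\em Product-quotient surfaces: new invariants and algorithms}, Groups Geom. Dyn. 10 (2016), 319--363; arXiv:1308.5508.

\bibitem[Fal]{Fal} F. Fallucca, {\em A minimality criterion for surfaces of general type with applications to product-quotient surfaces}, arXiv:2608.19461.

\bibitem[Gou]{Gou} \'E. Goursat, {\em Sur l'\'equation diff\'erentielle lin\'eaire qui admet pour int\'egrale la s\'erie hyperg\'eom\'etrique}, Ann. Sci. \'Ecole Norm. Sup. (2) 10 (1881), 3--142.

\bibitem[KS]{KS} S. Kallel, D. Sjerve, {\em On the group of automorphisms of cyclic covers of the Riemann sphere}, Math. Proc. Cambridge Philos. Soc. 138 (2005), 267--287.

\bibitem[Pol]{Pol} F. Polizzi, {\em Numerical properties of isotrivial fibrations}, Geom. Dedicata 147 (2010), 323--355.

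\bibitem[Ser]{Ser} F. Serrano, {\em Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. (4) 171 (1996), 63--81.

\bibitem[Vid]{Vid} R. Vid\=unas, {\em Transformations of some Gauss hypergeometric functions}, J. Comput. Appl. Math. 178 (2005), 473--487.

\bibitem[Wim]{Wim} A. Wiman, {\em \"Uber die hyperelliptischen Curven und diejenigen vom Geschlechte $p=3$, welche eindeutige Transformationen in sich zulassen}, Bihang Kongl. Svenska Vetenskaps-Akademiens Handlingar 21 (1895), 1--23.

\end{thebibliography}

\end{document}
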